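\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Theorem A}{Theorem A}
\newtheorem*{Theorem B}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bs}{\mathbf s}

\begin{document}

\title[A Ramanujan Bound for Geometric Hecke Operators]
{A Ramanujan Bound for Geometric Hecke Operators in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-th geometric Hecke operator on a Riemann surface of genus
$h\ge2$ is a sum over about $2(n!)^{2h-2}$ unramified coverings. Through
the Mumford isomorphism it acts on modular forms of weight $12$. We prove
that this sum has square root cancellation. For the theta series of any
Niemeier lattice, and more generally for the partition function of any
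unitary holomorphic vertex operator algebra of central charge $24$, it
is at most $C^n(n!)^{h-1}$. The exponent $h-1$ is optimal. Consequently
the normalized generating function of symmetric orbifolds, which in
genus one is the infinite product of Dijkgraaf, Moore, Verlinde and
Verlinde, has a positive radius of convergence in every genus.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and summary of results}

The classical Hecke operator $T(r)$ sums a modular function over the
$r$-sheeted coverings of a torus. Dijkgraaf, Moore, Verlinde and
Verlinde \cite{DMVV} found that the elliptic genera of the symmetric
orbifolds of a manifold are the coefficients of
\begin{equation}
\exp\Bigl(\sum_{r\ge1}p^r\,T(r)f\Bigr),
\label{1.1}
\end{equation}
where $f$ is the elliptic genus of the manifold. This series converges
for small $p$ and is an infinite product. Tamanoi \cite{Ta} traced the
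product to a decomposition of orbifold mapping spaces which is valid for
any domain $\Sigma$. This led him to define \emph{geometric Hecke
operators} $\mathbb T(n)$ as sums over the connected $n$-sheeted
coverings of $\Sigma$, and to single out surfaces of higher genus for
further study. The same sums give the higher genus partition functions
of permutation orbifolds in the work of Bantay \cite{Ba}.

There is an immediate obstacle to an analytic theory of these operators.
If $\Sigma$ has genus $h\ge2$ and $\mathcal D(\Sigma'/\Sigma)$ denotes
the group of deck transformations, then
\begin{equation}
\sum_{\substack{[\Sigma'\to\Sigma]_{\rm conn.}\\ |\Sigma'/\Sigma|=n}}
\frac1{|\mathcal D(\Sigma'/\Sigma)|}\sim2\,(n!)^{2h-2}
\label{1.2}
\end{equation}
by \cite{MP}. The natural normalization of a symmetric orbifold divides
by $(n!)^{h-1}$ only. So the higher genus version of \eqref{1.1} can
converge only if the sum over coverings is no larger, up to an
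exponential factor, than the square root of the number of its terms. In
this paper we show that this happens in weight $12$.

We first explain how $\mathbb T(n)$ acts on modular forms. For a compact
Riemann surface $C$ with canonical bundle $K$, let
$\lambda(C)=\det H^0(C,K)$. A \emph{Teichm\"uller modular form} of
weight $k$ is a section of $\lambda^k$ on the moduli space $\Mbar_g$ of
stable curves. Siegel modular forms, evaluated on Jacobians, are
examples. The Mumford isomorphism identifies $\lambda(C)^{12}$ with the
Deligne pairing $\langle K,K\rangle$; we normalize it in Lemma 2.1. For
an unramified $n$-sheeted covering $\pi:\Sigma'\to\Sigma$ we have
$\langle K_{\Sigma'},K_{\Sigma'}\rangle
=\langle K_\Sigma,K_\Sigma\rangle^{n}$, and hence an isomorphism
\begin{equation*}
\iota_\pi:\lambda(\Sigma')^{12}\xrightarrow{\ \cong\ }
\lambda(\Sigma)^{12n}.
\end{equation*}
Let $F=(F_g)_{g\ge0}$ be a sequence of forms of weight $12$, one in each
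genus. We define forms $\mathbb T(n)F$ and $Z_n$ of weight $12n$ by
\begin{gather}
\bigl(\mathbb T(n)F\bigr)(\Sigma)\overset{\rm def}{=}
\sum_{\substack{[\pi:\Sigma'\to\Sigma]_{\rm conn.}\\ |\Sigma'/\Sigma|=n}}
\frac{\iota_\pi F(\Sigma')}{|\mathcal D(\Sigma'/\Sigma)|},
\label{1.3}\\
\sum_{n\ge0}p^nZ_n\overset{\rm def}{=}
\exp\Bigl(\sum_{r\ge1}p^r\,\mathbb T(r)F\Bigr).
\label{1.4}
\end{gather}
If $F$ is extended multiplicatively to disconnected surfaces, then $Z_n$
is the sum \eqref{1.3} taken over all $n$-sheeted coverings, connected
or not. In genus one the Mumford isomorphism is given by a constant
multiple $\Delta$ of the discriminant, and
$\mathbb T(n)F=\Delta^n\,T(n)(F/\Delta)$.

Let $V$ be a unitary, strongly rational, holomorphic vertex operator
algebra of central charge $24$. Its partition functions form a sequence
$F$ as above \cite{Co,CC}. The moonshine module and the $70$ algebras of
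Schellekens' list with nonzero currents are examples \cite{DL,CGGH}. For
the algebra of a Niemeier lattice $L$, the form $F_g$ is the Siegel
theta series
\begin{equation*}
\theta_L(\Omega)=\sum_{x_1,\dots,x_g\in L}
\exp\Bigl(\pi i\sum_{a,b}(x_a,x_b)\,\Omega_{ab}\Bigr).
\end{equation*}
These series span all Siegel modular forms of weight $12$ when $g>24$
\cite{Fr}. Below, $\|\cdot\|$ denotes the Petersson norm.

\begin{Theorem A}[Ramanujan Bound for Geometric Hecke Operators]
Let $F$ be the partition function of a unitary, strongly rational,
holomorphic vertex operator algebra of central charge $24$, for instance
$F=\theta_L$. For every $h\ge2$ and every compact subset
$\mathcal K\subset\mathcal M_h$, there is a constant $C$ such that
\begin{equation}
\bigl\|\bigl(\mathbb T(n)F\bigr)(\Sigma)\bigr\|\le C^n(n!)^{h-1},
\qquad \|Z_n(\Sigma)\|\le C^n(n!)^{h-1}
\label{1.5}
\end{equation}
for all $n\ge1$ and all $\Sigma\in\mathcal K$.
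\end{Theorem A}

The name refers to the square root relation between \eqref{1.2} and
\eqref{1.5}. The saving is not hidden in $\iota_\pi$. Indeed, the
Mumford isomorphism is an isometry for the Quillen metric up to a
topological constant \cite{De}, and determinants of Laplacians of
coverings grow at most exponentially, so $\iota_\pi$ shrinks norms by at
most an exponential factor.

\begin{Theorem B}[Optimality of the Exponent]
Let $F$ and $h$ be as above. For every nonempty open subset
$\mathcal U\subset\mathcal M_h$, there is a constant $c>0$ such that,
for all $n\ge1$,
\begin{equation}
\sup_{\mathcal U}\|\mathbb T(n)F\|\ge c^n(n!)^{h-1},
\qquad \sup_{\mathcal U}\|Z_n\|\ge c^n(n!)^{h-1}.
\label{1.6}
\end{equation}
\end{Theorem B}

On the sphere $Z_n=1/n!$. Thus $(n!)^{1-h}Z_n$ is the genus $h$
partition function of the $n$-th symmetric orbifold, normalized to be
$1$ in genus zero. By Theorem A, the generating function
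\begin{equation}
\sum_{n\ge0}p^n\,\frac{Z_n(\Sigma)}{(n!)^{h-1}}
\label{1.7}
\end{equation}
is holomorphic on a neighborhood of the zero section of $\lambda^{-12}$
over $\mathcal M_h$. By Theorem B, no smaller power of $n!$ would do.
This makes \eqref{1.7} an analytic counterpart of \eqref{1.1} in every
genus.

Earlier estimates for large symmetric orbifolds, such as \cite{BKM},
concern states whose weight is fixed as $n\to\infty$. Most terms of
\eqref{1.3} involve states whose weight is proportional to $n$, and we
know of no earlier result on cancellation among them.

Our proof presents $\Sigma$ as a branched covering of the sphere. As in
\cite{DFMS}, $Z_n$ then becomes a correlation function of twist fields
$\sigma_{ij}$ attached to transpositions of $N$ sheets, where $N$ is
proportional to $n$. In central charge $24$ these fields have weight
$3/2$. Twist fields of this weight were used as supercurrents by Dixon,
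Ginsparg and Harvey \cite{DGH}, and the square of a supercurrent is
controlled by the energy. We combine this idea with a three term
identity of the kind found in the quadratic algebra of Fomin and
Kirillov \cite{FK}. The outcome is that for disjoint sets of sheets $A$
and $B$, the operator $\sum_{i\in A,\,j\in B}\sigma_{ij}$ has size
$N^{3/2}$ at energies of order $N$, although it may have of the order of
$N^2$ terms. This argument is specific to weight $12$. The definition
\eqref{1.3} makes sense in all weights divisible by $12$, and we leave
open whether Theorem A holds in the higher weights.

The paper is organized as follows. In section 2, we use the Mumford
isomorphism to turn $F$ into a function of branch points. In section 3,
we realize these functions by Hermitian twist fields. In section 4, we
prove the bound for sums of twist fields. In section 5, we prove
Theorems A and B.

\section{The Mumford isomorphism for branched coverings}

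We use the Deligne pairing $\langle L,M\rangle$ of line bundles on a
family of nodal curves \cite{De}. It is bilinear, and it is generated by
symbols $\langle l,m\rangle$, where $l$ and $m$ are meromorphic sections
with disjoint divisors. For fixed $l$, the symbol identifies
$\langle L,M\rangle$ with the norm of $M$ along the divisor of $l$. Let
$K$ be the dualizing sheaf, and let $\delta$ be the divisor of singular
curves. For connected curves of arithmetic genus $g$ there is a
functorial isomorphism
\begin{equation*}
\mu_g:\langle K,K\rangle\otimes\mathcal O(\delta)
\xrightarrow{\ \cong\ }\lambda^{12},
\end{equation*}
unique up to a constant \cite{Mu,De,FM}. For a disconnected curve we
take the tensor product over the components, and in all cases we write
$\mu$.

Let $\widetilde C$ be the normalization of $C$ at one node. Let $D=p+q$
be the inverse image of the node, and put $L=K_{\widetilde C}$. Then
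\begin{equation}
\langle K_C,K_C\rangle=\langle L(D),L(D)\rangle
=\langle L,L\rangle\otimes\langle L,\mathcal O(D)\rangle
\otimes\langle\mathcal O(D),L(D)\rangle.
\label{2.1}
\end{equation}
The second factor is $L_p\otimes L_q$, and the third is trivialized by
the product of the two residues. The branch of $\delta$ belonging to the
node contributes $(L_p\otimes L_q)^{-1}$: if the node is smoothed by
$xy=u$, its canonical section is $u\,\partial_x\otimes\partial_y$ to
leading order. Thus the source of $\mu$ is the same for $C$ and for
$\widetilde C$. So is the target, by taking residues. These
identifications commute for different nodes, and they are compatible
with unramified coverings.

\begin{lem}
The isomorphisms $\mu_g$ have a unique normalization for which
$\mu(C)=\mu(\widetilde C)$ for every node of every curve.
\end{lem}

\begin{proof}
We have $\mu_g=b_g\mu_{g-1}$ at a nonseparating node, and
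$\mu_{g+g'}=a_{g,g'}\,\mu_g\otimes\mu_{g'}$ at a separating node. Here
$b_g$ and $a_{g,g'}$ are invertible functions. They are constant,
because after adding marked points they become functions on connected
compact moduli spaces. Rescale the $\mu_g$ successively so that
$b_g=1$. Curves with one node of each kind then show that
$a_{g,g'}=a_{g-1,g'}=a_{g,g'-1}$. So all the $a_{g,g'}$ equal one
number, and we multiply every $\mu_g$ by this number. No freedom
remains.
\end{proof}

We use this normalization throughout, including in the definition of
$\iota_\pi$. In the rest of this section, $F$ is any sequence of forms
of weight $12$ such that
\begin{equation}
F_0=1,\qquad F(C)=F(\widetilde C).
\label{2.2}
\end{equation}

Let $z:C\to\mathbb P^1$ be a possibly disconnected covering of degree
$N$ which is unramified over $\infty$ and has only simple ramification
points $p_1,\dots,p_k$. Their images $z_a$ need not be distinct. Choose
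local parameters $t_a$ at $p_a$ with $t_a^2=z-z_a$. Let $m$ be a
meromorphic differential which takes the value $dt_a$ at $p_a$, and the
value $d(1/z)$ at each point over $\infty$. We put
\begin{equation}
\tau=\langle dz,m\rangle\in\langle K,K\rangle,\qquad
\Phi=\gamma^{k/2}\,\frac{F(C)}{\mu(\tau)}\in\mathbb C.
\label{2.3}
\end{equation}
The number $k$ is even, and $\gamma\ne0$ is a universal constant to be
fixed below. The generator $\tau$ does not depend on $m$. It changes
sign with each $t_a$. Since $\deg K=k-2N$, replacing $z$ by $\rho z$
multiplies $\tau$ by
\begin{equation}
\rho^{k-2N}\rho^{k/2}\rho^{2N}=\rho^{3k/2}.
\label{2.4}
\end{equation}

A \emph{word} is a sequence $\bs=((i_1j_1),\dots,(i_kj_k))$ of ordered
pairs of distinct elements of $\{1,\dots,N\}$. It is \emph{closed} if
the product of the corresponding transpositions is $1$. A closed word
and real numbers $z_1>\dots>z_k$ determine a covering whose sheets are
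numbered over the upper half plane, with the sheets $i_a$ and $j_a$
meeting over $z_a$. We take $t_a$ to be the principal value of
$\sqrt{z-z_a}$ on the sheet $i_a$. This defines a function
$\Phi_\bs(z_1,\dots,z_k)$, which continues analytically along every path
of distinct points in $\mathbb C$.

\begin{prop}
For a suitable $\gamma$, the following statements hold.

\textup{(i)} Reversing one ordered pair changes the sign of $\Phi_\bs$.

\textup{(ii)} If $z_{a+1}$ is moved below $z_a$ to its right, then
$\Phi_\bs$ continues to the function of the word obtained by the braid
move
\begin{equation}
(ij),\,(i'j')\ \longmapsto\ \bigl(s(i')\,s(j')\bigr),\,(ij)
\label{2.5}
\end{equation}
in the positions $a,a+1$. Here $s$ is the transposition of $i$ and $j$.

\textup{(iii)} Branch points with mutually disjoint pairs may collide,
and $\Phi_\bs$ remains holomorphic.

\textup{(iv)} If the pairs in the positions $a,a+1$ are equal, and
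$\bs'$ is obtained by deleting both, then
$(z_a-z_{a+1})^3\Phi_\bs\to\Phi_{\bs'}$ as $z_a-z_{a+1}\to0$.

\textup{(v)} No $\Phi_\bs$ vanishes identically.
\end{prop}

\begin{proof}
Reversing a pair changes the sign of $t_a$, which gives (i). For (ii),
join the moving point to the upper half plane by a path which always
reaches it vertically from above. At the end of the motion, this path
differs from the straight vertical path by a loop around $z_a$. So the
two sheets at the moving point are renumbered by $s$, and the
description of the other points does not change. In (iii), the curve
stays smooth and its ramification points stay distinct, so \eqref{2.3}
remains holomorphic.

For (iv), call the two points $z_1,z_2$, and let $z_0$ be their
midpoint. Near them the curve is $v^2=(z-z_1)(z-z_2)$, where $v$ is the
product of the principal square roots on the first sheet of the pair.
The form $\eta=dz/v$ generates $K$, also on the limiting nodal curve,
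and
\begin{equation*}
dt_1|_{p_1}\otimes dt_2|_{p_2}
=\tfrac i4(z_1-z_2)\,\eta|_{p_1}\otimes\eta|_{p_2}.
\end{equation*}
In the limit, $\eta$ has residues $1$ and $-1$ at $p$ and $q$. By
\eqref{2.1}, $\tau/(z_1-z_2)$ therefore tends to
$-\frac i4\,\widetilde\tau\otimes dz|_p\otimes dz|_q$, where
$\widetilde\tau$ belongs to the covering given by $\bs'$. The functions
$x,y=(z-z_0\pm v)/2$ satisfy $xy=(z_1-z_2)^2/16$, and they restrict to
$z-z_0$ on the two branches of the node. By Lemma 2.1,
$\mu(\tau)/(z_1-z_2)^3$ tends to a universal nonzero multiple of
$\mu(\widetilde\tau)$. We let $\gamma$ be this constant. Then (iv)
follows from \eqref{2.2}.

By the classical argument of Clebsch and Hurwitz, every closed word can
be reduced to the empty word by braid moves, their inverses, reversals
of pairs, and deletions as in (iv). Since $\Phi_\emptyset=1$, we obtain
(v).
\end{proof}

We also need the derivatives of $\mu(\tau)$. Choose a symplectic basis
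of $H_1(C,\mathbb Z)$, and trivialize $\lambda$ by the normalized
holomorphic differentials $\nu_1,\dots,\nu_g$. The Bergman projective
connection $S_B$ is defined by the expansion
$\bigl((x-y)^{-2}+S_B/6+\cdots\bigr)dx\,dy$ of the normalized
bidifferential.

\begin{lem}
In this trivialization,
$\partial\log\mu(\tau)/\partial z_a=-S_B(p_a)$, where $S_B$ is computed
in the coordinate $t_a$.
\end{lem}

\begin{proof}
We may assume that $C$ is connected. The Bergman tau function $\tau_B$
satisfies $\partial\log\tau_B/\partial z_a=-S_B(p_a)/12$. Kokotov,
Korotkin and Zograf \cite{KKZ} show that $\tau_B^{24}$ defines a nowhere
vanishing section of $\lambda^{24}$ on the Hurwitz space, homogeneous of
degree $3k$ in the branch points. They also show that when two branch
points collide, it has order $6$, $2/3$ or $0$ in their difference,
according as the two transpositions are equal, have one letter in
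common, or are disjoint.

The section $\mu(\tau)^2$ has the same properties. We have checked all
of them except the order $2/3$. In that case the limiting curve is
smooth, and the local model is $z=z_0+u^3-3\epsilon^2u$. Then $z_1-z_2$
is a multiple of $\epsilon^3$ and $dt_1\otimes dt_2$ is a multiple of
$\epsilon\,du\otimes du$, as required.

So $\mu(\tau)^2/\tau_B^{24}$ is a scale invariant holomorphic function
on a finite covering of the space of $k$ distinct points in $\mathbb C$,
and it is bounded near the generic points of the diagonals. The
elementary symmetric functions of its values extend to scale invariant
entire functions on $\mathbb C^k$. They are therefore constant, and the
ratio is locally constant.
\end{proof}

\section{Twist fields of permutation orbifolds}

From now on, $V$ is as in Theorem A, with vacuum $\vac$ and conformal
vector $\omega$. We use the following known results.

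(a) \emph{Conformal blocks} \cite{DGT,Gu}. On a pointed compact Riemann
surface with local coordinates, the space of conformal blocks of $V$ is
one dimensional. Sewing converges absolutely and locally uniformly, and
it takes nonzero blocks to nonzero blocks.

(b) \emph{Partition functions} \cite{Co,CC,TW}. The Schottky partition
function of $V$, divided by that of $24$ free bosons, is a Teichm\"uller
modular form $F$ of weight $12$ satisfying \eqref{2.2}. With $\lambda$
trivialized as above, every conformal block $\beta$ satisfies the Ward
identity
\begin{equation}
F\cdot\beta(\omega\text{ at }p)
=\bigl(\nabla_pF+2S_B(p)F\bigr)\cdot\beta(\vac).
\label{3.1}
\end{equation}
Here $\nabla_p$ is the Schiffer variation, normalized by
$\nabla_p\Omega_{ab}=2\pi i\,\nu_a(p)\nu_b(p)$.

(c) \emph{Twisted modules} \cite{BDM}. For $g\in\mathfrak S_N$, the
irreducible $g$-twisted module $\mathcal H_g$ of $V^{\otimes N}$ is a
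tensor product of copies of $V$, one for each cycle of $g$. A cycle of
length $\ell$ contributes
$\ell^{-1}L_{\ell m}+(\ell-\ell^{-1})\delta_{m,0}$ to the total Virasoro
operator $L_m$, and $J_{\ell m}$ to a total current $J_m$.

(d) \emph{Intertwining operators} \cite[Theorems 1 and 2]{Gu}. Genus
zero conformal blocks of these twisted modules are the conformal blocks
of $V$ on the corresponding branched covering. This identification is
compatible with sewing and factorization. In particular, products of
twisted intertwining operators converge and have operator product
expansions.

Put $\mathcal H=\bigoplus_g\mathcal H_g$, and let $H$ be the total
operator $L_0$. We give each $\mathcal H_g$ a positive multiple of its
tensor product inner product, and make the sum orthogonal. Then $H\ge0$,
and its spectrum is discrete with finite multiplicities. The lowest
weight is $3/2$ for a transposition and $8/3$ for a $3$-cycle.

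Let $e:g\to sg$ be an edge of the Cayley graph of $\mathfrak S_N$ with
respect to all transpositions, and let $\bar e$ be the opposite edge. By
(a) and (d), there is an intertwining operator from
$\mathcal H_s\otimes\mathcal H_g$ to $\mathcal H_{sg}$, unique up to a
scalar. Evaluating it on the lowest vector of $\mathcal H_s$, we obtain
a field
\begin{equation*}
Y_e(z)=z^{H}\,Y_e(1)\,z^{-H-3/2}.
\end{equation*}
For $i<j$, let $Y_{ij}$ be the sum of the $Y_e$ over all edges labeled
by the transposition of $i$ and $j$, and put $Y_{ji}=-Y_{ij}$. On the
cylinder we write
\begin{equation*}
\sigma_{ij}(w)=e^{3w/2}\,Y_{ij}(e^w)=e^{wH}\,Y_{ij}(1)\,e^{-wH}.
\end{equation*}
At this stage these are sesquilinear forms on $\mathcal H$.

\begin{prop}
The scalars in the $Y_e$ and in the inner products can be chosen so that
the following statements hold.

\textup{(i)} For every closed word $\bs$ and $z_1>\dots>z_k>0$,
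\begin{equation}
\bigl\langle\vac,\,Y_{i_1j_1}(z_1)\cdots Y_{i_kj_k}(z_k)\vac\bigr\rangle
=\Phi_\bs(z_1,\dots,z_k).
\label{3.2}
\end{equation}

\textup{(ii)} The matrix elements of $Y_{ij}(z)Y_{i'j'}(z')$ obey the
braiding rule \eqref{2.5}. If the two pairs have exactly one letter in
common, they are $O(|z-z'|^{-1/3})$. If the pairs are equal, the leading
term of the product is $(z-z')^{-3}$ times the identity.

\textup{(iii)} $\sigma_{ij}(w)^*=\sigma_{ij}(-\overline w)$.
\end{prop}

\begin{proof}
We begin with arbitrary nonzero scalars, keeping $\|\vac\|=1$, and
denote the left hand side of \eqref{3.2} by $\Psi_\bs$. By (d), it is
the vacuum value of a conformal block $\beta$ on the covering attached
to $\bs$. By (c), the total operator $L_{-1}$ takes the lowest vector of
a transposition sector to $\omega/2$. Hence
$\partial\Psi_\bs/\partial z_a=\frac12\beta(\omega\text{ at }p_a)$ in
the coordinate $t_a$. By Rauch's formula, $\partial/\partial z_a$ acts
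on moduli as $\frac12\nabla_{p_a}$. So \eqref{3.1} gives
\begin{equation*}
\frac{\partial}{\partial z_a}\Bigl(\frac{\Psi_\bs}{F}\Bigr)
=S_B(p_a)\,\frac{\Psi_\bs}{F}.
\end{equation*}
By Lemma 2.3, $\Psi_\bs=c(\bs)\Phi_\bs$ for a constant $c(\bs)$. We
regard $c$ as a function on the closed paths at $1$ in the Cayley graph.

Next we examine a product of two consecutive fields. It is a nonzero
block on a covering branched over $0,z,z',\infty$, and the $L_{-1}$
derivative property determines its dependence on $z$ and $z'$. Since the
space of blocks is one dimensional, its continuation by a half turn is a
nonzero constant multiple of the product along the braided pair of
edges. In its operator product expansion the leading exponent is $d-3$,
where $d$ is the lowest weight in the sector of the product of the two
transpositions. This exponent is $-1/3$ for a $3$-cycle. For a pair of
opposite edges, we get
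\begin{equation*}
Y_{\bar e}(z)Y_e(z')=r(e)(z-z')^{-3}+\cdots,\qquad r(e)\ne0.
\end{equation*}
By sewing, these relations hold inside longer products. Comparing with
Proposition 2.2, we see that a braid move multiplies $c$ by a nonzero
factor which depends only on the two edges involved. Inserting $e$
followed by $\bar e$ multiplies $c$ by $r(e)$.

Every closed path reduces to the empty path, for which $c=1$. Therefore
$c$ never vanishes, and it is multiplicative under concatenation of
closed paths. The path $e\bar ee$ reduces to $e$ in two ways, so
$r(e)=r(\bar e)$. We may thus rescale the fields so that $r=1$. Then $c$
is a character of the fundamental group of the Cayley graph, and so
$c(\bs)=\prod_{e\in\bs}u(e)$ for some numbers with $u(e)u(\bar e)=1$.
Dividing $Y_e$ by $u(e)$ proves (i). It also proves (ii), because the
constants in the local relations can now be read off from Proposition
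2.2.

Since $V$ is unitary, the complex conjugate of a conformal block gives a
block on the mirror image of the surface. The reflection
$z\mapsto1/\overline z$ exchanges the coverings attached to $e$ and
$\bar e$. Hence $Y_e(1)^*=\rho(e)Y_{\bar e}(1)$ for some $\rho(e)\ne0$.
For $\psi\in\mathcal H_g$, statement (ii) gives
\begin{equation*}
\|e^{-\epsilon H}Y_e(1)e^{\epsilon H}\psi\|^2
\sim\rho(e)(2\epsilon)^{-3}\|\psi\|^2\qquad(\epsilon\to0^+).
\end{equation*}
Thus $\rho(e)>0$ and $\rho(e)\rho(\bar e)=1$. For a closed word we have
\begin{multline*}
\overline{\langle\vac,\sigma_{i_1j_1}(w_1)\cdots
\sigma_{i_kj_k}(w_k)\vac\rangle}\\
=\Bigl(\prod_{e\in\bs}\rho(e)\Bigr)
\langle\vac,\sigma_{i_kj_k}(-\overline w_k)\cdots
\sigma_{i_1j_1}(-\overline w_1)\vac\rangle.
\end{multline*}
A braid move on the left corresponds to an inverse braid move on the
right, and a deletion has the same leading coefficient on both sides.
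So $\prod_{e\in\bs}\rho(e)$ does not change when the word is reduced,
and it equals $1$. Thus $\rho$ is the coboundary of a positive function
on $\mathfrak S_N$. Rescaling the inner products of the $\mathcal H_g$
with $g\ne1$ makes $\rho=1$, which proves (iii).
\end{proof}

We need one more term of the expansion in (ii). Let $J^\alpha$ be a
basis of $V_1$ consisting of Hermitian currents with
$J^\alpha_1J^{\alpha'}=\delta_{\alpha\alpha'}\vac$. A subscript $(i)$
indicates the $i$-th factor of $V^{\otimes N}$.

\begin{lem}
There is a field $U(w)=\sum_{m\in\mathbb Z}U_me^{-mw}$ on $\mathcal H$
such that, with $x=w-w'$,
\begin{equation}
\sum_{i<j}\sigma_{ij}(w)\sigma_{ij}(w')
=\binom N2\Bigl(\frac1{x^3}-\frac1{8x}\Bigr)
+\frac1x\,U\Bigl(\frac{w+w'}2\Bigr)+\text{\rm holomorphic}.
\label{3.3}
\end{equation}
Moreover $U_0\le C_VNH$, where $C_V$ depends only on $V$.
\end{lem}

\begin{proof}
The move \eqref{2.5} takes $(ij),(ij)$ to $(ji),(ij)$. So
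$Y_{ij}(z)Y_{ij}(z')$ is antisymmetric, and its polar part has the form
$(z-z')^{-3}+(z-z')^{-1}Y(u_{ij},z')$. Here $u_{ij}$ is a vector of
weight $2$ in the $i$-th and $j$-th factors. It is determined by the
block on the rational curve
\begin{equation*}
z=(y+1)^2/4y,
\end{equation*}
branched over $0$ and $1$, with states inserted at $y=\infty$ and $y=0$.

The one point function of a vector $v\in V_2$ on the sphere depends only
on $L_2v$, because $L_1V_1=0$. For $v=\omega$, the Schwarzian derivative
gives $\frac34z^{-2}(z-1)^{-2}$, and $\|\omega\|^2=12$. The two point
function $dy_1dy_2/(y_1-y_2)^2$ of a current has the leading term
$-dz_1dz_2/(16z_1^2z_2^2)$ as $y_1\to\infty$ and $y_2\to0$. Hence
\begin{equation*}
16\,u_{ij}=\omega_{(i)}+\omega_{(j)}
-\sum_\alpha J^\alpha_{(i)}J^\alpha_{(j)}.
\end{equation*}
The vector $\sum_{i<j}u_{ij}$ is invariant under $\mathfrak S_N$, so its
modes $U_m$ have integer indices. Since
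$(2\sinh(x/2))^{-3}=x^{-3}-(8x)^{-1}+O(x)$, we obtain \eqref{3.3}.

By Dong and Mason \cite{DM}, either $V_1=0$, or $\omega$ is the Sugawara
vector of $V_1$. In the second case, either $V_1$ is abelian of
dimension $24$, or it is semisimple and the ratio of the dual Coxeter
number to the level is $\dim V_1/24-1$ for each simple factor. In all
cases $\sum_\alpha J^\alpha_{-1}J^\alpha=(\dim V_1/12)\,\omega$. In
terms of the total currents, this gives
\begin{equation*}
16\,U_0=\Bigl(N-1+\frac{\dim V_1}{24}\Bigr)H
-\frac12\sum_\alpha\Bigl((J^\alpha_0)^2
+2\sum_{m>0}J^\alpha_{-m}J^\alpha_m\Bigr).
\end{equation*}
The last sum is a nonnegative operator, and the bound follows.
\end{proof}

\section{An energy bound for sums of twist fields}

For a smooth real function $f$ of compact support on $\mathbb R$, and
for disjoint subsets $A,B\subset\{1,\dots,N\}$, we put
\begin{equation*}
\sigma_{ij}[f]=\int f(t)\,\sigma_{ij}(it)\,dt,\qquad
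\sigma_{A,B}[f]=\sum_{i\in A,\ j\in B}\sigma_{ij}[f].
\end{equation*}
The following estimate is the source of the cancellation in Theorem A.

\begin{prop}
There is a constant $C$, depending only on $V$, with the following
property. If $f$ is supported in an interval of length $2$, then for all
$N,A,B$ and all $\psi\in\mathcal H$,
\begin{equation}
\|\sigma_{A,B}[f]\psi\|\le C\,\|f\|_{C^1}\,N\,\|(H+N)^{1/2}\psi\|.
\label{4.1}
\end{equation}
\end{prop}

\begin{proof}
Let $f$ at first be supported in any open interval $I$ of length $2\pi$.
For $\epsilon>0$ put $\psi_\epsilon=e^{-\epsilon H}\psi$. By Proposition
3.1 (iii),
\begin{multline}
\bigl\langle e^{-\epsilon H}\sigma_{ij}[f]\psi,\,
e^{-\epsilon H}\sigma_{i'j'}[f]\psi\bigr\rangle\\
=\iint f(t)f(t')\,\bigl\langle\psi_\epsilon,\,
\sigma_{ij}(\epsilon+it)\,\sigma_{i'j'}(-\epsilon+it')\,
\psi_\epsilon\bigr\rangle\,dt\,dt'.
\label{4.2}
\end{multline}
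The vectors $\psi_\epsilon$ lie in a fixed finite dimensional space and
tend to $\psi$. The exponential map is injective on the strip
$\operatorname{Im}w\in I$. So the matrix elements in \eqref{4.2}
continue analytically within this strip as long as $w\ne w'$, and their
monodromy is generated by the half turn \eqref{2.5}. If a kernel is
holomorphic on the square of the strip and antisymmetric in $w,w'$, then
its contribution to \eqref{4.2} tends to $0$ with $\epsilon$.

We first treat the diagonal terms. The left hand side of \eqref{3.3} and
its displayed polar part are antisymmetric. So the holomorphic remainder
is antisymmetric, and it does not contribute. For $x=2\epsilon+i(t-t')$,
the parts of $x^{-1}$ and $x^{-3}$ which are even in $t-t'$ tend to
$\pi\delta(t-t')$ and $-\frac\pi2\delta''(t-t')$. By monotone
convergence, the vectors $\sigma_{ij}[f]\psi$ have finite norm, and
\begin{equation}
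\begin{aligned}
Q(f)&\overset{\rm def}{=}\sum_{i<j}\|\sigma_{ij}[f]\psi\|^2\\
&=\pi\int f^2\,\langle\psi,U(it)\psi\rangle\,dt
+\pi\binom N2\|\psi\|^2\int\Bigl(\frac{f'^2}2-\frac{f^2}8\Bigr)dt.
\end{aligned}
\label{4.3}
\end{equation}
Now let $f$ be as in the statement, with $\|f\|_{C^1}\le1$. On the
circle $\mathbb R/2\pi\mathbb Z$, fix smooth real functions
$\varphi_1,\varphi_2$ supported in proper arcs, with
$\varphi_1^2+\varphi_2^2=1$. Put $f_a=\varphi_a\sqrt{2-f^2}$, and lift
these functions to $\mathbb R$. Then $f^2+f_1^2+f_2^2=2$ on the circle.
Since $Q\ge0$ and $U$ is periodic, \eqref{4.3} and Lemma 3.2 give
\begin{equation}
\begin{aligned}
Q(f)&\le Q(f)+Q(f_1)+Q(f_2)\\
&\le4\pi^2\langle\psi,U_0\psi\rangle+C_1N^2\|\psi\|^2
\le C_2N\,\langle\psi,(H+N)\psi\rangle.
\end{aligned}
\label{4.4}
\end{equation}

Next we treat the cross terms. For a set of three letters, consider the
sum over its six orderings
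\begin{equation*}
R(w,w')=\sum_{(i,j,l)}\sigma_{ij}(w)\,\sigma_{il}(w').
\end{equation*}
The half turn takes $\sigma_{ij}(w)\sigma_{il}(w')$ to
$\sigma_{jl}(w')\sigma_{ij}(w)=-\sigma_{jl}(w')\sigma_{ji}(w)$. Hence
the matrix elements of $R$ are single valued and antisymmetric. They are
$O(|w-w'|^{-1/3})$ by Proposition 3.1 (ii), so they are holomorphic on
the diagonal as well. By \eqref{4.2},
\begin{equation}
\sum_{(i,j,l)}\bigl\langle\sigma_{ij}[f]\psi,\,
\sigma_{il}[f]\psi\bigr\rangle=0.
\label{4.5}
\end{equation}

Finally, let $S=A\cup B$, and for $i\in S$ put
$X_i=\sum_{j\in S,\,j\ne i}\sigma_{ij}[f]$. By \eqref{4.5}, all the
cross terms cancel in the following sum:
\begin{equation*}
\sum_{i\in S}\|X_i\psi\|^2
=2\sum_{\substack{i,j\in S\\ i<j}}\|\sigma_{ij}[f]\psi\|^2\le2Q(f).
\end{equation*}
Since $\sigma_{ji}=-\sigma_{ij}$, we have
$\sum_{i\in A}X_i=\sigma_{A,B}[f]$. The Cauchy--Schwarz inequality gives
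$\|\sigma_{A,B}[f]\psi\|^2\le2N\,Q(f)$, and \eqref{4.4} completes the
proof.
\end{proof}

For $E\ge0$ and $y>0$ we have $(E+N)e^{-2yE}\le N+1/y$. Therefore
$\sigma_{A,B}[f]e^{-yH}$ extends to a bounded operator on the Hilbert
space completion of $\mathcal H$, and
\begin{equation}
\bigl\|\sigma_{A,B}[f]\,e^{-yH}\bigr\|
\le C\,\|f\|_{C^1}\,N^{3/2}\bigl(1+(Ny)^{-1/2}\bigr).
\label{4.6}
\end{equation}

\section{Square root cancellation for geometric Hecke operators}

We first express $Z_n$ as a correlation function. Let $\Sigma$ have
genus $h\ge2$, and fix $d\ge2h+1$. Choose a simply branched covering
$\Sigma\to\mathbb P^1$ of degree $d$. It has
\begin{equation}
b=2h-2+2d
\label{5.1}
\end{equation}
branch points. After a M\"obius transformation, we may write them as
$e^{v_1},\dots,e^{v_b}$ with
$\operatorname{Re}v_1>\dots>\operatorname{Re}v_b$. By continuation from
real values of the $v_a$, the covering is described by a closed word
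$((\alpha_1\beta_1),\dots,(\alpha_b\beta_b))$ on $d$ letters. Let
$\tau_\Sigma$ be the corresponding generator \eqref{2.3}.

Put $N=dn$ and $k=bn$. We take $\{1,\dots,d\}\times\{1,\dots,n\}$ as the
set of $N$ letters, and let $A_a$ and $B_a$ be its fibres over
$\alpha_a$ and $\beta_a$. Define
\begin{equation}
\Theta(w)=\sum\Bigl\langle\vac,\ \prod_{a=1}^b\prod_{r=1}^n
\sigma_{i_{a,r}\,j_{a,r}}(w_{a,r})\,\vac\Bigr\rangle,
\label{5.2}
\end{equation}
where, for each $a$, the sum runs over all enumerations
$(i_{a,r})_{r}$ of $A_a$ and $(j_{a,r})_r$ of $B_a$. Words which are not
closed contribute $0$.

Choose $0<\epsilon_0<1$ smaller than half of each gap
$\operatorname{Re}(v_a-v_{a+1})$. For fixed $a$, the $n$ pairs in
\eqref{5.2} are disjoint. By Propositions 2.2 and 3.1, $\Theta$ is
holomorphic on the polydisc $|w_{a,r}-v_a|<\epsilon_0$, and it is
symmetric in $w_{a,1},\dots,w_{a,n}$. Wherever the real parts of the
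variables are distinct, it is given by \eqref{5.2} with the fields
arranged in order of decreasing real part.

\begin{lem}
At the center $w_{a,r}=v_a$ of the polydisc, the value of $\Theta$ is
\begin{equation}
\Theta(v)=(n!)^{b+d}\,
\Bigl(\gamma^{b/2}\prod_ae^{3v_a/2}\Bigr)^{n}\,
\frac{Z_n(\Sigma)}{\mu(\tau_\Sigma)^n}.
\label{5.3}
\end{equation}
\end{lem}

\begin{proof}
At the center, a closed word in \eqref{5.2} describes a covering
$\Sigma'\to\mathbb P^1$ whose monodromy at $e^{v_a}$ is an involution
which exchanges $A_a$ with $B_a$ and fixes the other letters. Each
system of such involutions comes from $(n!)^b$ words. These systems
correspond exactly to the unramified $n$-sheeted coverings
$\pi:\Sigma'\to\Sigma$, together with a numbering of the fibre over each
of the $d$ points of $\Sigma$ above a base point of $\mathbb P^1$. So
each isomorphism class of coverings occurs
$(n!)^{b+d}/|\mathcal D(\Sigma'/\Sigma)|$ times.

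Every ordered pair has its first letter in $A_a$. Hence the local
parameters at the ramification points of $\Sigma'$ are the pullbacks of
those of $\Sigma$. It follows that $\tau_{\Sigma'}=\tau_\Sigma^n$, and
\begin{equation*}
F(\Sigma')/\mu(\tau_{\Sigma'})
=\iota_\pi F(\Sigma')/\mu(\tau_\Sigma)^n.
\end{equation*}
Now \eqref{5.3} follows from \eqref{2.3} and \eqref{3.2}.
\end{proof}

\begin{proof}[Proof of Theorem A]
In this proof, $C$ denotes constants which are independent of $n$. Let
$\chi$ be a smooth real radial function on $\mathbb C$, of integral $1$,
supported in $|w|<\epsilon_0$. By the mean value property,
\begin{equation}
\Theta(v)=\int\Theta(w)\prod_{a,r}\chi(w_{a,r}-v_a)\,d^2w_{a,r}.
\label{5.4}
\end{equation}
We fix the real parts of the variables, which we may assume to be
distinct, and integrate over the imaginary parts first. Let
$x_1>\dots>x_k$ be the real parts, and put $y_m=x_m-x_{m+1}$.

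We remove the requirement that the letters be distinct by inclusion and
exclusion, as in Ryser's formula for the permanent. A sequence of $n$
elements of $A_a$ is an enumeration if and only if it misses no element.
Hence
\begin{equation*}
\sum_{\text{enumerations of }A_a}
=\sum_{A'\subset A_a}(-1)^{n-|A'|}\sum_{i_{a,1},\dots,i_{a,n}\in A'},
\end{equation*}
and similarly for $B_a$. The integral over the imaginary parts therefore
becomes a signed sum of $4^k$ terms of the form
\begin{equation}
\bigl\langle\vac,\ \sigma_{A'_1,B'_1}[f_1]\,e^{-y_1H}\,
\sigma_{A'_2,B'_2}[f_2]\cdots e^{-y_{k-1}H}\,
\sigma_{A'_k,B'_k}[f_k]\,\vac\bigr\rangle.
\label{5.5}
\end{equation}
Here $A'_m$ and $B'_m$ are disjoint, and each $f_m$ is the restriction
of a translate of $\chi$ to a vertical line. In particular, the $f_m$
have uniformly bounded $C^1$ norms and supports of length at most $2$.
The sums over intermediate states may be integrated term by term, since
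they converge absolutely and uniformly in the imaginary parts.

We apply \eqref{4.6} to the first $k-1$ factors of \eqref{5.5}, and
\eqref{4.1} to the last one. This bounds \eqref{5.5} in absolute value
by
\begin{equation*}
C^kN^{3k/2}\prod_{m=1}^{k-1}\bigl(1+(Ny_m)^{-1/2}\bigr).
\end{equation*}
All the real parts lie in an interval of fixed length $\ell$, so that
$\sum y_m\le\ell$. They have at most $k!$ orderings. Thus the integral
of the last product over the real parts is at most
\begin{align*}
k!\,\ell\,e^{N\ell}\Bigl(\int_0^\infty
\bigl(1+(Ny)^{-1/2}\bigr)e^{-Ny}\,dy\Bigr)^{k-1}
&=k!\,\ell\,e^{N\ell}\Bigl(\frac{1+\sqrt\pi}{N}\Bigr)^{k-1}\\
&\le C^n,
\end{align*}
because $k/N=b/d$ is fixed. We conclude from \eqref{5.4} that
\begin{equation*}
|\Theta(v)|\le C^nN^{3k/2}\le C^n(n!)^{3b/2},
\end{equation*}
after enlarging $C$. By \eqref{5.3} and \eqref{5.1},
\begin{equation}
\|Z_n(\Sigma)\|\le C^n(n!)^{b/2-d}=C^n(n!)^{h-1}.
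\label{5.6}
\end{equation}

The constants are uniform under small changes of the branch points.
Since $d\ge2h+1$, the map to $\mathbb P^1$ deforms along with $\Sigma$,
so these changes fill a neighborhood of $\Sigma$ in $\mathcal M_h$.
Hence \eqref{5.6} holds uniformly on compact sets.

Finally, taking the logarithm of \eqref{1.4}, we have
\begin{equation*}
\mathbb T(n)F=\sum_{m\ge1}\frac{(-1)^{m-1}}m
\sum_{\substack{n_1+\dots+n_m=n\\ n_i\ge1}}Z_{n_1}\cdots Z_{n_m}.
\end{equation*}
There are $2^{n-1}$ terms, and $n_1!\cdots n_m!\le n!$. So
$\|\mathbb T(n)F\|\le(2C)^n(n!)^{h-1}$, and Theorem A is proved.
\end{proof}

\begin{proof}[Proof of Theorem B]
We evaluate $\mathbb T(n)F$ at a boundary point of $\Mbar_h$. Consider a
one parameter family of curves which degenerates to a stable curve
$\Sigma_0$. After a base change, each unramified covering extends to an
admissible covering. Its dualizing sheaf is the pullback of the
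dualizing sheaf of the base, so the isomorphism of Deligne pairings
extends to the special fibre. Above a node with equation $xy=u$, there
are nodes with parameters $u^{1/\ell_1},\dots,u^{1/\ell_m}$, where the
$\ell_i$ are the cycle lengths of the monodromy around the vanishing
cycle. By the definition of $\mu$, this node contributes the factor
\begin{equation*}
u^{\,n-\sum_i1/\ell_i}
\end{equation*}
to $\iota_\pi$. The exponent is nonnegative, and it is zero only when
all the $\ell_i$ are $1$. Thus $\mathbb T(n)F$ and $Z_n$ extend to
sections of $\lambda^{12n}$ on $\Mbar_h$, and only the unramified
coverings of $\Sigma_0$ contribute to their values at $\Sigma_0$.

Let $\Sigma_0$ be an irreducible rational curve with $h$ nodes. Its
fundamental group is free of rank $h$, and every unramified covering
becomes trivial on its normalization. By Lemma 2.1 and \eqref{2.2}, each
such covering satisfies $\iota_\pi F(\Sigma_0')=F(\Sigma_0)^n$, and
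$F(\Sigma_0)\ne0$. A free group of rank $h$ has $(n!)^h$ actions on $n$
letters. At least $(n!)^h/n$ of them are transitive, namely those in
which the first generator acts as an $n$-cycle. Therefore
\begin{equation}
\frac{Z_n(\Sigma_0)}{F(\Sigma_0)^n}=(n!)^{h-1},\qquad
\frac{(\mathbb T(n)F)(\Sigma_0)}{F(\Sigma_0)^n}\ge\frac{(n!)^{h-1}}n.
\label{5.7}
\end{equation}

To pass from $\Sigma_0$ to $\mathcal U$, we use the Bernstein--Walsh
inequality. If $\mathcal L$ is a Hermitian holomorphic line bundle on a
connected compact complex manifold $X$, and $W\subset X$ is a nonempty
open set, then there is a constant $C$ such that
\begin{equation*}
\sup_X\|\xi\|\le C^n\sup_W\|\xi\|\qquad
\text{for all }n\ge1\text{ and }\xi\in H^0(X,\mathcal L^n).
\end{equation*}
Indeed, the three circles theorem along finitely many chains of
coordinate balls gives
$\sup_X\|\xi\|\le C_1^n(\sup_W\|\xi\|)^\vartheta
(\sup_X\|\xi\|)^{1-\vartheta}$ for a fixed $\vartheta>0$. We apply this
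to $\mathcal L=\lambda^{12}$, with any smooth metric, on a connected
smooth projective variety which maps onto $\Mbar_h$. We take $W$ to be
the inverse image of a relatively compact open subset of $\mathcal U$,
where this metric is comparable with the Petersson metric. Then
\eqref{5.7} gives \eqref{1.6}.
\end{proof}

\begin{thebibliography}{DMVV}

\bibitem[Ba]{Ba} P.~Bantay, \emph{Symmetric products, permutation
orbifolds and discrete torsion}, Lett. Math. Phys. 63 (2003), 209--218.

\bibitem[BDM]{BDM} K.~Barron, C.~Dong and G.~Mason, \emph{Twisted
sectors for tensor product vertex operator algebras and permutation
groups}, Comm. Math. Phys. 227 (2002), 349--384.

\bibitem[BKM]{BKM} A.~Belin, C.~A.~Keller and A.~Maloney,
\emph{Permutation orbifolds in the large $N$ limit}, Ann. Henri
Poincar\'e 18 (2017), 529--557.

\bibitem[CC]{CC} S.~Carpi and G.~Codogni, \emph{Vertex operator
algebras, partition functions and Teichm\"uller modular forms},
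arXiv:2605.26972.

\bibitem[CGGH]{CGGH} S.~Carpi, T.~Gaudio, L.~Giorgetti and R.~Hillier,
\emph{Haploid algebras in $C^*$-tensor categories and the Schellekens
list}, Comm. Math. Phys. 402 (2023), 169--212.

\bibitem[Co]{Co} G.~Codogni, \emph{Vertex algebras and Teichm\"uller
modular forms}, arXiv:1901.03079.

\bibitem[DGT]{DGT} C.~Damiolini, A.~Gibney and N.~Tarasca, \emph{On
factorization and vector bundles of conformal blocks from vertex
algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024), 241--292.

\bibitem[De]{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie},
Contemp. Math. 67, Amer. Math. Soc., 1987, pp.~93--177.

\bibitem[DMVV]{DMVV} R.~Dijkgraaf, G.~Moore, E.~Verlinde and
H.~Verlinde, \emph{Elliptic genera of symmetric products and second
quantized strings}, Comm. Math. Phys. 185 (1997), 197--209.

\bibitem[DFMS]{DFMS} L.~Dixon, D.~Friedan, E.~Martinec and S.~Shenker,
\emph{The conformal field theory of orbifolds}, Nuclear Phys. B 282
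(1987), 13--73.

\bibitem[DGH]{DGH} L.~Dixon, P.~Ginsparg and J.~Harvey, \emph{Beauty and
the beast: superconformal symmetry in a Monster module}, Comm. Math.
Phys. 119 (1988), 221--241.

\bibitem[DL]{DL} C.~Dong and X.~Lin, \emph{Unitary vertex operator
algebras}, J. Algebra 397 (2014), 252--277.

\bibitem[DM]{DM} C.~Dong and G.~Mason, \emph{Holomorphic vertex operator
algebras of small central charge}, Pacific J. Math. 213 (2004),
253--266.

\bibitem[FK]{FK} S.~Fomin and A.~N.~Kirillov, \emph{Quadratic algebras,
Dunkl elements, and Schubert calculus}, Advances in Geometry, Progr.
Math. 172, Birkh\"auser, 1999, pp.~147--182.

\bibitem[Fr]{Fr} E.~Freitag, \emph{Siegelsche Modulfunktionen},
Grundlehren Math. Wiss. 254, Springer-Verlag, 1983.

\bibitem[FM]{FM} G.~Freixas i Montplet, \emph{An arithmetic
Riemann--Roch theorem for pointed stable curves}, Ann. Sci. \'Ec. Norm.
Sup\'er. 42 (2009), 335--369.

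\bibitem[Gu]{Gu} B.~Gui, \emph{Genus-zero permutation-twisted conformal
blocks for tensor product vertex operator algebras: the
tensor-factorizable case}, arXiv:2111.04662.

\bibitem[KKZ]{KKZ} A.~Kokotov, D.~Korotkin and P.~Zograf,
\emph{Isomonodromic tau function on the space of admissible covers},
Adv. Math. 227 (2011), 586--600.

\bibitem[MP]{MP} T.~W.~M\"uller and J.-C.~Puchta, \emph{Character theory
of symmetric groups and subgroup growth of surface groups}, J. London
Math. Soc. 66 (2002), 623--640.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Stability of projective varieties},
Enseign. Math. 23 (1977), 39--110.

\bibitem[Ta]{Ta} H.~Tamanoi, \emph{Infinite product decomposition of
orbifold mapping spaces}, Algebr. Geom. Topol. 9 (2009), 569--592.

\bibitem[TW]{TW} M.~P.~Tuite and M.~Welby, \emph{Genus $g$ Virasoro
correlation functions for vertex operator algebras}, preprint, 2025.

\end{thebibliography}
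\end{document}
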